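\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\U}{\mathcal U}
\newcommand{\Om}{\overline\Omega}
\title[Optimal regularity under frictional boundary conditions]{On the optimal regularity of strong solutions of the non-stationary Navier-Stokes equations under slip or leak boundary conditions of friction type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Under slip or leak boundary conditions of friction type, strong solutions of the Navier-Stokes equations are known to keep $(u',u,p)$ bounded in $L^2\times H^2\times H^1$. We ask whether this class can be improved. For the slip problem we bound $u'$ in $L^q$ at positive times, for all $q<\infty$ in 2D and for some $q>6$ in 3D. In 2D it follows that $\nabla u$ and $p$ are bounded in $C^{1/2}$ up to the boundary, and this exponent is optimal. For the leak problem the known classes of $u'$ and $p$ are already optimal: in every smooth 2D or 3D domain there is a $C^\infty$ force, acting on a fluid initially at rest, for which all the better $L^q$, Sobolev and H\"older bounds fail.
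\end{abstract}
\maketitle

\section{Introduction}
Consider a bounded domain $\Omega\subset\mathbb R^d$ $(d=2,3)$ with $C^\infty$ boundary $\Gamma$, whose components are divided into two nonempty families $\Gamma_0$ and $\Gamma_1$. The velocity $u$ and the pressure $p$ of a fluid with viscosity $\nu>0$ obey
\begin{equation}\label{NS}
\begin{cases}
u'+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\quad \dv u=0&\text{in }\Omega\times(0,T),\\
u=0\ \text{ on }\Gamma_0\times(0,T),\qquad u(0)=u_0,
\end{cases}
\end{equation}
where $u'=\partial u/\partial t$. Let $n$ be the outer unit normal and $\sigma=-pn+\nu(\nabla u+\nabla u^T)n$ the stress vector. The subscripts $n$ and $\tau$ indicate normal and tangential parts. Given a threshold $g>0$, we impose on $\Gamma_1$ either the \emph{slip boundary condition of friction type} (SBCF)
\begin{equation}\label{SBCF}
u_n=0,\qquad -\sigma_\tau\in g\,\partial|u_\tau|,
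\end{equation}
or the \emph{leak boundary condition of friction type} (LBCF)
\begin{equation}\label{LBCF}
u_\tau=0,\qquad -\sigma_n\in g\,\partial|u_n|.
\end{equation}
Here $\partial|a|$ is $\{a/|a|\}$ for $a\ne0$ and the closed unit ball for $a=0$. For scalars we also write $\sgn a$.

These conditions go back to Fujita \cite{F94}. Saito \cite{S04} proved $H^2$-$H^1$ regularity for the stationary Stokes problem. Kashiwabara \cite{K13} constructed unique strong solutions of \eqref{NS} in the class
\begin{equation}\label{class}
\begin{gathered}
u\in L^\infty(0,T';H^1),\qquad p\in L^\infty(0,T';L^2),\\
u'\in L^\infty(0,T';L^2)\cap L^2(0,T';H^1),
\end{gathered}
\end{equation}
globally for SBCF in 2D and locally in the other cases, and left higher regularity open. More recently he obtained $u\in L^\infty(0,T';H^2)$ and removed a smallness condition on the initial leak, for time-independent $g$ \cite{K26}. See \cite{WKZ} for a related interface problem. To our knowledge this is the best regularity available for the evolution problem. It does not imply that the stress is continuous, even in 2D.

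More is known for scalar thin obstacle problems. There the optimal class is $C^{1,1/2}$, both in the elliptic case \cite{R78,AC04,ALP} and in the parabolic case \cite{DGPT}, and the time derivative is bounded \cite{PZ}. That theory relies on maximum principles and monotonicity formulas, which are not available for \eqref{NS}.

The aim of this paper is to find out how far \eqref{class} can be improved. The two boundary conditions turn out to behave in opposite ways.
\begin{itemize}
\item Under SBCF, $u'$ is bounded in $L^q$ at positive times, for every $q<\infty$ if $d=2$ and for some $q>6$ if $d=3$. If $d=2$, the global solution is bounded in $C^{1,1/2}(\Om)\times C^{1/2}(\Om)$ at positive times. The boundary condition then holds at every point, and the exponent $1/2$ is optimal (Theorem \ref{slip}).
\item Under LBCF, the bounds $u'\in L^\infty(L^2)$ and $p\in L^\infty(H^1)$ cannot be improved in any domain, even for $u_0=0$ and $C^\infty$ data. In 2D the regularity $C^{1,1/2}\times C^{1/2}$ still holds at almost every time, but the pressure need not have a uniform H\"older bound (Theorem \ref{leak}).
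\end{itemize}
The optimal H\"older regularity for SBCF in 3D is not settled here.

The paper proceeds as follows. Section 2 recalls the existence theory and proves the stationary estimates that we need. For these we adapt to friction the complex-variable approach to the plane Signorini problem \cite{L68,R78}.

Section 3 treats SBCF. The obstacle to an $L^q$ estimate is that $|u'|^{q-2}u'$ is not solenoidal. We eliminate the pressure by a curved-boundary version of an operator from Ukai's half-space formula \cite{U87}. This leaves a heat equation with a nonlocal boundary term. We control that term by an inequality of Stroock-Varopoulos type, in the spirit of the $L^q$-dissipativity of systems \cite{CM06}.

Section 4 treats LBCF. We drive the flow smoothly to a state which leaks through a locally dense set of small capacity. The argument is guided by the minimal section principle for monotone evolutions \cite{B73}. Section 5 lists the remaining questions.

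\section{Preliminaries}
Replacing $u,p,f,g$ by $\nu^{-1}u,\nu^{-2}p,\nu^{-2}f,\nu^{-2}g$, evaluated at time $t/\nu$, we may take $\nu=1$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $(\cdot,\cdot)$ for the product of $L^2(\Omega)$. Scalar and vector spaces are not distinguished. The Helmholtz projection $P$ onto solenoidal fields with zero normal trace is bounded on $L^r$ and $W^{1,r}$ for $1<r<\infty$.

We use the standard calculus of classical pseudodifferential operators on $\Gamma$; see \cite{T11,HW08}. Operators of order $0$ are bounded on $L^r$ and $W^{1,r}$ $(1<r<\infty)$ and on $H^s$.

The data are always assumed to satisfy:
\begin{enumerate}[\quad({A}1)]
\item $f$ is Lipschitz on $\Om\times[0,T]$, and $g$ is Lipschitz and positive on $\Gamma_1\times[0,T]$.
\item $u_0\in H^2(\Omega)$ is solenoidal and vanishes on $\Gamma_0$. For some $p_0\in H^1(\Omega)$, the pair $(u_0,p_0)$ satisfies the condition on $\Gamma_1$ with threshold $g(0)$.
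\end{enumerate}
A \emph{strong solution} on $(0,T')$ is a weak solution, in the sense of \cite{K13}, which belongs to the class \eqref{class}. Its velocity is unique. Under SBCF we normalize $p$ to have mean zero. The following existence results are known.
\begin{itemize}
\item Under SBCF a strong solution exists with $T'=T$ if $d=2$, and with some $T'>0$ if $d=3$ \cite[Theorem 3.2]{K13}.
\item Under LBCF it exists with some $T'>0$ if $u_{0n}=0$ \cite[Theorem 4.2]{K13}, or if $g$ does not depend on $t$ \cite[Theorem 2.2 and Section 3.3]{K26}.
\end{itemize}

For time-independent $g$, the first lemma is due to \cite{K26}.

\begin{Lem}\label{H2}
Every strong solution satisfies $(u,p)\in L^\infty(0,T';H^2\times H^1)$.
\end{Lem}
\begin{proof}
Fix $t$. Let $S(k)$ be the velocity of the stationary Stokes problem with force $k$ and the friction condition with threshold $g(t)$. By monotonicity and Korn's inequality, $S:L^{6/5}\to H^1$ is Lipschitz. By \cite{S04},
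\[
\|S(k)\|_{H^2}\le C(\|k\|_2+\|g(t)\|_{H^1(\Gamma_1)}).
\]
Write $u(t)=b_1+b_2$ with $b_1=u1_{\{|u|\le M\}}$, so that $\|b_2\|_3\le\|u\|_6^2/M$. For large $M$, independent of $t$, the map
\[
z\mapsto S\big(f-u'-(b_1\cdot\nabla)u-(b_2\cdot\nabla)z\big)
\]
is a contraction in $H^1$. It also preserves a ball of $H^2$ whose radius is independent of $t$. Its fixed point $u(t)$ therefore lies in that ball. The equation then bounds $\nabla p$.
\end{proof}

Consequently, for a.e.\ $t$ the equations hold a.e.\ in $\Omega$ and the boundary conditions hold in the sense of traces. Moreover, $u$ is continuous in time with values in $C(\Om)$, and weakly continuous with values in $H^2$.

Next we treat a scalar problem on a circle. Here $|D|$ is the Fourier multiplier $|\xi|$.

\begin{Lem}\label{circle}
Let $\frac12<\gamma<1$. Let $w\in H^{3/2}$ and $F,g\in C^\gamma$ be $\ell$-periodic on $\mathbb R$, with $g>0$. Suppose that
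\[
|D|w+g\lambda=F,\qquad \lambda\in\sgn w\quad\text{a.e.}
\]
Then $\|w\|_{C^{1,1/2}}\le C$, where $C$ depends only on $\ell$, $\gamma$, $\min g$ and bounds for $\|w\|_{H^{3/2}}$, $\|F\|_{C^\gamma}$, $\|g\|_{C^\gamma}$.
\end{Lem}
\begin{proof}
Let $\Phi$ be the Poisson extension of $|D|w-iw_x$ to the upper half-plane. It is holomorphic and has bounded real part. Both $\Phi$ and $\Phi'$ are bounded on $\{\im\zeta\ge1\}$. For $x_0\in\mathbb R$ put
\[
c=\frac{\pi}{2g(x_0)},\qquad \Theta=c\,(F(x_0)-\Phi),\qquad Q=\sin\Theta.
\]
Since $w_x\in H^{1/2}$, Trudinger's inequality bounds $\int_0^\ell e^{k|w_x|}dx$ for every $k$. By Jensen's inequality, $Q$ belongs to the periodic Hardy class $H^2$. On the real axis,
\[
\im Q=\cos\big(c(F(x_0)-F+g\lambda)\big)\sinh(cw_x).
\]
At almost every $x$, either $w_x=0$ or $\lambda=\pm1$. In the latter case the cosine is $O(|x-x_0|^\gamma)$. The Schwarz formula $Q'(\zeta)=\frac1\pi\int_{\mathbb R}(x-\zeta)^{-2}\im Q(x)\,dx$ thus gives
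\begin{equation}\label{Qprime}
|Q'(\zeta)|\le C\int_{\mathbb R}\frac{\min(1,|x-x_0|^\gamma)}{|x-\zeta|^2}\,|\sinh(cw_x)|\,dx.
\end{equation}

We first show that $\Phi$ is bounded. By \eqref{Qprime} and H\"older's inequality,
\[
\int_0^1|Q'(x_0+iy)|\,dy\le C\int_{\mathbb R}\min(|x-x_0|^{\gamma-1},|x-x_0|^{-2})\,e^{c|w_x|}\,dx\le C.
\]
Hence $|\sinh(c\im\Phi)|\le|Q|\le C$ at $x_0+iy$ for $0<y\le1$. As $x_0$ is arbitrary, $|\Phi|\le C$.

For $0<\epsilon<1$ we may therefore define the finite number
\[
M=\sup_{\zeta,\zeta'}\frac{|\Phi(\zeta)-\Phi(\zeta')|}{(\epsilon+|\zeta-\zeta'|)^{1/2}}.
\]
Let $\zeta_0=x_0+iy$ with $0<y\le1$, and put $m=|\cos\Theta(\zeta_0)|$. Since $m\ge c|\im\Phi(\zeta_0)|$, we have
\[
|w_x(x)|\le Cm+M\epsilon^{1/2}+M|x-\zeta_0|^{1/2}.
\]
Insert this in \eqref{Qprime} and use $\frac12<\gamma<1$. On the disc $B=B(\zeta_0,y/2)$ we obtain
\[
|Q'|\le L:=L_1+L_2,\qquad L_1=Cmy^{\gamma-1},\qquad L_2=CM(1+\epsilon^{1/2}y^{\gamma-1}).
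\]

We draw two consequences. First, $m|\Theta'(\zeta_0)|\le L$, because $Q'=\Theta'\cos\Theta$. Second, let $\theta_0=\Theta(\zeta_0)$. Every $\theta\in\Theta(B)$ satisfies
\[
2\Big|\sin\frac{\theta-\theta_0}2\cos\frac{\theta+\theta_0}2\Big|=|\sin\theta-\sin\theta_0|\le Ly,
\]
so $\theta$ lies within $C\sqrt{Ly}$ of a zero of one of the two factors. Since $\Theta$ is bounded, only boundedly many zeros occur. The connected set $\Theta(B)$ thus has diameter at most $C\sqrt{Ly}$, and Cauchy's estimate yields $|\Theta'(\zeta_0)|\le C\sqrt{L/y}$.

Using the first bound when $L_1>L_2$ and the second otherwise, we get
\[
|\Phi'(\zeta_0)|\le Cy^{\gamma-1}+CM^{1/2}\big(y^{-1/2}+\epsilon^{1/4}y^{\gamma/2-1}\big).
\]
Join two points at distance $r\le1$ by moving up by $r$, across, and down. The corresponding increment of $\Phi$ is at most
\[
Cr^\gamma+CM^{1/2}(r^{1/2}+\epsilon^{1/4}r^{\gamma/2})\le C(1+M^{1/2})(\epsilon+r)^{1/2}.
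\]
For $r>1$ the last bound holds because $\Phi$ is bounded. Therefore $M\le C(1+M^{1/2})$, so $M\le C$. Letting $\epsilon\to0$ proves the lemma.
\end{proof}

\begin{Prop}\label{stat}
Let $(u,p)\in H^2\times H^1$ satisfy $-\Delta u+\nabla p=k\in L^q$ and $\dv u=0$ in $\Omega$, with $u=0$ on $\Gamma_0$. Let $g>0$ be Lipschitz on $\Gamma_1$.
\begin{enumerate}[\rm(i)]
\item If $d=2$, $q>4$, and SBCF or LBCF holds, then $(u,p)\in C^{1,1/2}(\Om)\times C^{1/2}(\Om)$.
\item If $d=3$, $q>3$, and SBCF holds, then $(u,p)\in W^{1,r}\times L^r$ for all $r<\infty$.
\end{enumerate}
These norms are bounded in terms of $\Omega$, the exponents, $\min g$, and the norms of $u,p,k,g$ in the spaces of the hypotheses.
\end{Prop}
\begin{proof}
Let $(\bar u,\bar p)\in W^{2,q}\times W^{1,q}$ be the no-slip Stokes solution with force $k$ \cite{G11}. Its stress belongs to $C^\gamma$ with $\gamma=1-d/q$. The difference $(u-\bar u,p-\bar p)$ solves the homogeneous Stokes system with boundary value $u|_\Gamma$.

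Up to a constant pressure, the stress vector of this difference is obtained from $u|_\Gamma$ by the Stokes Dirichlet-to-Neumann map. This is a classical pseudodifferential operator of order one \cite{HW08}. The diagonal blocks of its principal symbol are
\[
|\xi|I+\xi\otimes\xi/|\xi|\quad\text{(tangential)},\qquad 2|\xi|\quad\text{(normal)}.
\]
They are read off from the half-space solutions. With $y$ the distance to the boundary, the transverse, longitudinal and normal components have the profiles $e^{-|\xi|y}$, $(1-|\xi|y)e^{-|\xi|y}$ and $(1+|\xi|y)e^{-|\xi|y}$, respectively.

(i) Let $w\in H^{3/2}(\Gamma_1)$ be the scalar tangential velocity under SBCF and the normal velocity under LBCF. In both cases the symbol is $2|\xi|$. On each component of $\Gamma_1$, parametrized by arclength, the boundary condition becomes
\[
2|D|w+g\lambda=F,\qquad\lambda\in\sgn w.
\]
The function $F$ consists of the stress of $(\bar u,\bar p)$, a constant, and an operator of order zero applied to $w$. The last term lies in $H^{3/2}\subset C^\gamma$. Thus $F\in C^\gamma$ with $\gamma>\frac12$, and Lemma \ref{circle} gives $w\in C^{1,1/2}$. Schauder estimates for the Stokes system with Dirichlet data \cite{GM82} give the claim.

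(ii) The tangential block is elliptic, and it maps $u|_{\Gamma_1}$ to a bounded function because $|\sigma_\tau|\le g$. Hence $u|_\Gamma\in W^{1,r}(\Gamma)$ for all $r<\infty$. The $W^{1,r}$ estimate for the Dirichlet problem \cite{G11} completes the proof.
\end{proof}

\section{Navier-Stokes Problem with SBCF}
\subsection{Main theorem}
In this section $(u,p)$ is a strong solution of \eqref{NS}, \eqref{SBCF} on $(0,T')$, with $T'=T$ if $d=2$.

\begin{Thm}\label{slip}
There is an absolute constant $q_*>6$ such that, under {\rm(A1)} and {\rm(A2)}, the following hold for every $\delta\in(0,T')$.
\begin{enumerate}[\rm(i)]
\item We have $u'\in L^\infty(\delta,T';L^q(\Omega))$ for all $q<\infty$ if $d=2$, and for all $q\le q_*$ if $d=3$.
\item If $d=2$, then
\[
u\in L^\infty(\delta,T;C^{1,1/2}(\Om)),\qquad p\in L^\infty(\delta,T;C^{1/2}(\Om)).
\]
Moreover, $\nabla u$ and $p$ are continuous on $\Om\times(0,T]$, and \eqref{SBCF} holds at every point of $\Gamma_1\times(0,T]$. In general the exponent $1/2$ cannot be increased, either for $u$ or for $p$.
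\item If $d=3$, then $(u,p)\in L^\infty(\delta,T';W^{1,r}(\Omega)\times L^r(\Omega))$ for all $r<\infty$.
\end{enumerate}
\end{Thm}

The main point is (i). Its proof needs two lemmas.

\subsection{Elimination of the pressure}
Let $y=\operatorname{dist}(x,\Gamma)$. For small $y_0$ we identify the collar $\{0\le y<y_0\}$ with $\Gamma\times[0,y_0)$. In the collar put $n=-\nabla y$ and $H=\dv n$. Let $\nabla_\tau$, $\dv_\tau$, $\Delta_\tau$ be the usual operators on the level sets $\Gamma^y$. Then $\partial_nn=0$, and a solenoidal field satisfies
\begin{equation}\label{div}
\partial_nv_n=-Hv_n-\dv_\tau v_\tau.
\end{equation}

Denote by $\Psi^m$ the operators that act on each $\Gamma^y$ as a classical matrix pseudodifferential operator of order $m$, depend smoothly on $y$, and vanish for $y$ near $y_0$. We extend them by zero outside the collar. The class $\Psi^m$ is preserved by adjoints and by commutators with $\partial_n$. Operators in $\Psi^0$ are bounded on $L^r(\Omega)$, $W^{1,r}(\Omega)$ and $H^2(\Omega)$.

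On $\Gamma^y$, let $R$ be the Neumann-to-Dirichlet map of the Laplacian in the domain enclosed by $\Gamma^y$, that is, in $\{\operatorname{dist}(\cdot,\Gamma)>y\}$. Mean values over $\Gamma^y$ are removed from its argument and from its value. This operator is symmetric and nonnegative, has principal symbol $|\xi|^{-1}$, and depends smoothly on $y$.

Fix a smooth cut-off $\chi(y)$ which equals $1$ near $y=0$ and is supported in $[0,y_0)$. Define
\[
\U v=v-\chi\,(v_nn+\nabla_\tau Rv_n)\quad\text{in }\Omega,\qquad N=-\nabla_\tau R\dv_\tau\quad\text{on }\Gamma.
\]
Then $I-\U\in\Psi^0$. On tangential fields, $N$ is nonnegative and has principal symbol $\xi\otimes\xi/|\xi|$.

\begin{Lem}\label{ukai}
If $\pi\in H^1(\Omega)$ is harmonic, then
\begin{equation}\label{kill}
\U\nabla\pi=(1-\chi)\nabla\pi.
\end{equation}
Let $v\in H^2(\Omega)$ be solenoidal with $v_n=0$ on $\Gamma$, and put $w=v|_\Gamma$. Let $2\le q<\infty$ and $q'=q/(q-1)$. Then, for $\phi\in H^1(\Omega)$,
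\begin{gather}
\U v=w,\qquad\partial_n\U v=\sigma_\tau(v)+(\nabla n)w-Nw\quad\text{on }\Gamma,\label{trace}\\
|(\U\Delta v-\Delta\U v,\phi)|\le C\|v\|_q\|\phi\|_{W^{1,q'}}+C\|w\|_{L^q(\Gamma)}\|\phi\|_{L^{q'}(\Gamma)},\label{comm}\\
\|v\|_q\le C(\|\U v\|_q+\|v\|_2).\label{back}
\end{gather}
\end{Lem}
\begin{proof}
On each $\Gamma^y$ with $y>0$, the function $R\partial_n\pi$ differs from $\pi$ by a constant. This gives \eqref{kill}.

Near $\Gamma$ we have $\U v=v_\tau-\nabla_\tau Rv_n$. On $\Gamma$ we have $v_n=0$, so \eqref{div} gives
\[
\partial_n\U v=\partial_nv_\tau-\nabla_\tau R\,\partial_nv_n=\partial_nv_\tau-Nw.
\]
Also $\sigma_\tau(v)=\partial_nv_\tau+\nabla_\tau v_n-(\nabla n)w$, where $\nabla_\tau v_n=0$. This proves \eqref{trace}.

In the collar, $\Delta=\partial_n^2+H\partial_n+\Delta_\tau$ acts componentwise. Therefore
\[
\U\Delta-\Delta\U=A_0\partial_n+A_1,\qquad A_j\in\Psi^j.
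\]
Passing to adjoints and integrating by parts once in $y$, we obtain \eqref{comm}.

For \eqref{back}, put $W=\U v$. In the collar, $W_n=(1-\chi)v_n$ and $v_\tau=W_\tau+\chi\nabla_\tau Rv_n$. The operator $-R\Delta_\tau R$ is the identity modulo order $-1$. Hence \eqref{div} yields
\[
\partial_n(\chi Rv_n)=-\chi R\dv_\tau W_\tau+\chi^2v_n-Ev_n,\qquad E\in\Psi^{-1}.
\]
It follows that, throughout $\Omega$,
\[
v-\nabla(\chi Rv_n)=W+(\chi W_n+\chi R\dv_\tau W_\tau+Ev_n)\,n.
\]
Applying $P$ and using $Pv=v$, we get $\|v\|_q\le C\|W\|_q+C\|Ev_n\|_q$.

By \eqref{div} once more, $\|Ev_n\|_{W^{1,q}}\le C\|v\|_q$. Ehrling's lemma then gives $\|Ev_n\|_q\le\epsilon\|v\|_q+C_\epsilon\|v\|_2$ for every $\epsilon>0$, and \eqref{back} follows.
\end{proof}

\subsection{A boundary inequality}
\begin{Lem}\label{bdry}
There is an absolute constant $q_*>6$ with the following property. Let $4<q<\infty$ if $d=2$, let $q=q_*$ if $d=3$, and put $\kappa=1-2/q$. Then there are $\theta\in[0,1-\kappa^2)$ and $C$ such that
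\[
\int_\Gamma Nw\cdot|w|^{q-2}w\,ds\ge-\theta\|\nabla z\|_2^2-C\|w\|_{L^q(\Gamma)}^q
\]
whenever $Z\in H^2(\Omega)$ has tangential trace $w$ and $z=|Z|^{q/2-1}Z$.
\end{Lem}
\begin{proof}
Put $\phi=|w|^{q-2}w$. For $x,x'\in\Gamma$ write $[a]=a(x)-a(x')$ and $e=(x-x')/|x-x'|$. Let $K=I$ if $d=2$ and $K=3e\otimes e-I$ if $d=3$. Define
\[
\mathcal E_K(a,b)=\frac{c_d}2\iint_{\Gamma\times\Gamma}\frac{K[a]\cdot[b]}{|x-x'|^d}\,ds\,ds',\qquad c_d=\frac1{(d-1)\pi},
\]
and define $\mathcal E_I$ in the same way with $I$ in place of $K$.

In $\mathbb R^{d-1}$ the multiplier $|\xi|$ has the off-diagonal kernel $-c_d|x|^{-d}$. In $\mathbb R^2$ the multiplier $\xi\otimes\xi/|\xi|$ has the kernel $-\nabla^2(c_3/|x|)=-c_3K|x|^{-3}$. In a chart of $\Gamma$, the kernels of $\mathcal E_I$ and $\mathcal E_K$ expand into homogeneous terms of alternating parity, with these leading terms. So they define classical operators of order one.

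On tangential fields, these operators have the same principal symbols as $\Lambda$ and $N$ respectively, where $\Lambda$ is the componentwise harmonic Dirichlet-to-Neumann map. The differences have order zero. Thus, for bounded tangential $a,b\in H^{1/2}(\Gamma)$ and $1<r<\infty$,
\begin{equation}\label{forms}
|\langle\Lambda a,b\rangle-\mathcal E_I(a,b)|+|\langle Na,b\rangle-\mathcal E_K(a,b)|\le C\|a\|_{L^r(\Gamma)}\|b\|_{L^{r'}(\Gamma)}.
\end{equation}

If $d=2$, then $[w]\cdot[\phi]\ge0$, and \eqref{forms} proves the lemma with $\theta=0$.

Let $d=3$. We claim that, for some $q_*>6$ and $0<\theta<1-\kappa^2$, the pointwise inequality
\begin{equation}\label{point}
K[w]\cdot[\phi]\ge\tfrac45K[z]\cdot[z]-\theta|[z]|^2
\end{equation}
holds. This suffices. Indeed, integrate \eqref{point} and apply \eqref{forms} to $(w,\phi)$ with $r=q$ and to $(z,z)$ with $r=2$. Then use $\langle Nz,z\rangle\ge0$ and Dirichlet's principle $\langle\Lambda z,z\rangle\le\|\nabla z\|_2^2$.

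To prove \eqref{point}, we may assume by continuity that $w(x)$ and $w(x')$ are nonzero. Write their directions as $\cos\alpha\,\mathbf i\pm\sin\alpha\,\mathbf j$ with orthonormal $\mathbf i,\mathbf j$. Put
\[
\rho=|z(x)|,\quad\rho'=|z(x')|,\quad\rho/\rho'=\exp(2s),\quad e_1=e\cdot\mathbf i,\quad e_2=e\cdot\mathbf j.
\]
Then $[z]=X\mathbf i+Y\mathbf j$ with $X=(\rho-\rho')\cos\alpha$ and $Y=(\rho+\rho')\sin\alpha$. Expanding both quadratic expressions, we find
\begin{align*}
K[w]\cdot[\phi]-K[z]\cdot[z]&=-4\rho\rho'\sinh^2(\kappa s)\,(\cos^2\alpha\,K\mathbf i\cdot\mathbf i-\sin^2\alpha\,K\mathbf j\cdot\mathbf j)\\
&=-\mu_1(3e_1^2-1)X^2-\mu_2(1-3e_2^2)Y^2,
\end{align*}
where
\[
\mu_1=\frac{\sinh^2(\kappa s)}{\sinh^2s}\le\kappa^2,\qquad\mu_2=\frac{\sinh^2(\kappa s)}{\cosh^2s}.
\]
(For $s=0$ set $\mu_1=\kappa^2$.) Thus \eqref{point} asks for the nonnegativity of
\begin{equation}\label{quad}
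\tfrac35(e_1X+e_2Y)^2+(\theta-\tfrac15)(X^2+Y^2)-\mu_1(3e_1^2-1)X^2-\mu_2(1-3e_2^2)Y^2.
\end{equation}

First take $q=6$ and $\theta=1-\kappa^2=\frac59$. Then $\mu_1\le\frac49$. Also $\mu_2\le\frac14$, because $\sinh(2a)/\cosh(3a)=2\sinh a/(1+4\sinh^2a)$. So \eqref{quad} is at least
\begin{gather}
\tfrac35(e_1X+e_2Y)^2+AX^2+BY^2,\label{quad2}\\
A=\tfrac{16}{45}-\tfrac49(3e_1^2-1)_+,\qquad B=\tfrac{16}{45}-\tfrac14(1-3e_2^2)_+\ge\tfrac{19}{180}.\notag
\end{gather}

We check that \eqref{quad2} is positive definite whenever $e_1^2+e_2^2\le1$. This is clear if $A>0$. Otherwise $\omega:=1-e_1^2\le\frac25$ and $-A=\frac4{15}(2-5\omega)$. Minimizing over $Y$ reduces the claim to
\begin{equation}\label{num}
1-\omega>\tfrac4{15}(2-5\omega)\big(\tfrac53+e_2^2/B\big).
\end{equation}
The quotient $e_2^2/B$ increases with $e_2^2$, so it suffices to take $e_2^2=\omega$.
\begin{itemize}
\item If $\omega\le\frac13$, then $B=(19+135\omega)/180$ and \eqref{num} becomes
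\[
3645\,\omega^2-520\,\omega+19>0.
\]
This holds since $520^2=270400<277020=4\cdot19\cdot3645$.
\item If $\frac13\le\omega\le\frac25$, the right side of \eqref{num} is at most $\frac4{45}(\frac53+\frac98)<\frac35\le1-\omega$.
\end{itemize}

By compactness, \eqref{quad2} is positive definite uniformly in $(e_1,e_2)$. The suprema of $\mu_1$ and $\mu_2$ over $s$ depend continuously on $\kappa\in(0,1)$. Hence \eqref{quad} remains nonnegative for $q=q_*$ slightly above $6$ and $\theta$ slightly below $1-\kappa^2$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{slip}(i)]
Since $\Omega$ is bounded, it suffices to take $q$ as in Lemma \ref{bdry}. Define $\pi\in L^\infty(0,T';H^1)$, with mean zero, by
\[
\nabla\pi=\nabla p-(I-P)(f-(u\cdot\nabla)u).
\]
Then
\[
u'-\Delta u+\nabla\pi=P(f-(u\cdot\nabla)u).
\]
Taking the divergence shows that $\pi$ is harmonic.

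For $h>0$ and $0<t<T'-h$ write $a^+(t)=a(t+h)$ and $D_ha=(a^+-a)/h$. All constants below are independent of $h$. Put
\[
v=D_hu,\qquad b=(1-\chi)\nabla\Big(\frac1h\int_t^{t+h}\pi\,dt'\Big),\qquad Z=\U v+b.
\]
The field $b$ vanishes near $\Gamma$, and $\|b\|_{C^2(\Om)}\le C$ by interior estimates for harmonic functions. From \eqref{class} and \eqref{back} we have
\begin{equation}\label{vZ}
\|Z\|_2\le C,\qquad\|v\|_q\le C(1+\|Z\|_q).
\end{equation}
By \eqref{kill}, $b'=\U\nabla D_h\pi$. The pressure therefore drops out of the equation for $Z$:
\begin{equation}\label{Zeq}
Z'-\Delta Z=(\U\Delta-\Delta\U)v-\Delta b+\U PD_h\big(f-(u\cdot\nabla)u\big).
\end{equation}
For fixed $h$, we have $Z\in L^\infty(H^2)$ and $Z'\in L^\infty(L^2)$. So we may multiply \eqref{Zeq} by $\phi=|Z|^{q-2}Z$. Put
\[
w=v|_\Gamma=Z|_\Gamma,\qquad z=|Z|^{q/2-1}Z,\qquad J=\|Z\|_q^q=\|z\|_2^2.
\]

For the left side, we have $(Z',\phi)=J'/q$ and
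\[
\nabla Z:\nabla\phi=|\nabla z|^2-\kappa^2|\nabla|z||^2\ge(1-\kappa^2)|\nabla z|^2.
\]
On $\Gamma_0$ we have $w=0$. On $\Gamma_1$ write $\sigma_\tau(u)=-g\lambda$ with $\lambda\in\partial|u_\tau|$. Monotonicity gives, at almost every point,
\[
\sigma_\tau(v)\cdot w=-g\,D_h\lambda\cdot w-(D_hg)\,\lambda^+\cdot w\le C|w|.
\]
Together with \eqref{trace} and Lemma \ref{bdry}, this yields
\[
\int_\Gamma\partial_nZ\cdot\phi\,ds\le\theta\|\nabla z\|_2^2+C\big(1+\|z\|_{L^2(\Gamma)}^2\big).
\]

For the right side, put $\eta=P\U^*\phi$, so that $\|\eta\|_{W^{1,q'}}\le C\|\phi\|_{W^{1,q'}}$. The fields $u$ and $v$ are solenoidal and tangential on $\Gamma$, and $u$ is bounded. Hence
\[
|(D_h[(u\cdot\nabla)u],\eta)|=|((v\cdot\nabla)\eta,u^+)+((u\cdot\nabla)\eta,v)|\le C\|v\|_q\|\phi\|_{W^{1,q'}}.
\]
The terms $D_hf$ and $\Delta b$ are bounded, and the commutator is estimated by \eqref{comm}. H\"older's inequality gives $\|\phi\|_{W^{1,q'}}\le C\|Z\|_q^{q/2-1}\|z\|_{H^1}$. Collecting these estimates and using \eqref{vZ}, we obtain
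\begin{align*}
\tfrac1qJ'+(1-\kappa^2-\theta)\|\nabla z\|_2^2
&\le C(1+\|Z\|_q)\|Z\|_q^{q/2-1}\|z\|_{H^1}+C\big(1+\|z\|_{L^2(\Gamma)}^2\big).
\end{align*}
We now use Young's inequality and the trace inequality $\|z\|_{L^2(\Gamma)}^2\le\epsilon\|\nabla z\|_2^2+C_\epsilon\|z\|_2^2$. Since $\theta<1-\kappa^2$, it follows that
\[
J'+c\|z\|_{H^1}^2\le C(1+J),\qquad c>0.
\]

Interpolating $L^q$ between $L^2$ and $L^{3q}$, and using \eqref{vZ}, we get
\[
J\le C\|z\|_6^{2\vartheta}\le C\|z\|_{H^1}^{2\vartheta}
\]
for some $\vartheta\in(0,1)$. Thus $J'+cJ^{1/\vartheta}\le C$, with new constants. This implies
\[
J(t)\le C\big(1+t^{-\vartheta/(1-\vartheta)}\big),
\]
whatever the value of $J(0)$. By \eqref{vZ}, $\|D_hu(t)\|_q\le C(\delta)$ for $t\ge\delta$. Letting $h\to0$ proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{slip}(ii) and (iii)]
By (i) and Lemma \ref{H2}, the field $k=f-u'-(u\cdot\nabla)u$ belongs to $L^\infty(\delta,T';L^6)$. Proposition \ref{stat}, applied for a.e.\ $t$, gives (iii) and the bounds in (ii).

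Let $d=2$. Since $u$ is continuous in $L^2$ and bounded in $C^{1,1/2}$ on $[\delta,T]$, it is continuous in $C^1(\Om)$. Since $Pu'=u'$, we have
\[
\nabla p=(I-P)(f+\Delta u-(u\cdot\nabla)u).
\]
So $p$ is weakly continuous in $H^1$. Being bounded in $C^{1/2}$, it is continuous in $C(\Om)$. The graph of $\partial|\cdot|$ is closed, so \eqref{SBCF} holds everywhere.

It remains to show optimality. Take $g=1$ and a domain which coincides with $\{x_2>0\}$ near $0\in\Gamma_1$. Let $\zeta$ and $\zeta_1$ be smooth cut-offs on $\mathbb R$ with values in $[0,1]$ and small supports. Assume $\zeta=1$ near $0$ and $\zeta_1=1$ on $\operatorname{supp}\zeta$. Define
\begin{align*}
\psi&=\zeta(x_2)\big[\zeta(x_1)\,x_2\re(x_1+ix_2)^{3/2}+\tfrac12\zeta_1(x_1)x_2^2\big],\\
u&=(\partial_2\psi,-\partial_1\psi),\qquad p=-3\zeta(x_1)\zeta(x_2)\re(x_1+ix_2)^{1/2}+\text{const}.
\end{align*}
On the flat part of the boundary,
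\[
u=\big(\zeta(x_1)(x_1)_+^{3/2},0\big),\qquad-\sigma_\tau=\big(\zeta_1(x_1)-3\zeta(x_1)(x_1)_-^{1/2},0\big).
\]
Hence \eqref{SBCF} holds.

The field $-\Delta u+\nabla p$ vanishes near $0$ and is smooth elsewhere. The field $(u\cdot\nabla)u$ is Lipschitz, because $u=O(|x|)$ and $\nabla^2u=O(|x|^{-1/2})$. So $(u,p)\in H^2\times H^1$ is a time-independent strong solution whose data satisfy (A1) and (A2). For every $\alpha>\frac12$ we have $u\notin C^{1,\alpha}(\Om)$ and $p\notin C^\alpha(\Om)$.
\end{proof}

\section{Navier-Stokes Problem with LBCF}
\subsection{Main theorem}
Under LBCF the counterpart of Theorem \ref{slip} fails.

\begin{Thm}\label{leak}
\begin{enumerate}[\rm(i)]
\item Let $d=2$. Under {\rm(A1)} and {\rm(A2)}, every strong solution of \eqref{NS}, \eqref{LBCF} satisfies $(u(t),p(t))\in C^{1,1/2}(\Om)\times C^{1/2}(\Om)$ for a.e.\ $t$.
\item Let $d=2$ or $3$. Let $\Omega$ be any domain as in Section 1, let $g\in C^\infty(\Gamma_1)$ be positive, and let $t_0\in(0,T)$. There is $f\in C^\infty(\Om\times[0,T])$ with the following properties.

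The problem \eqref{NS}, \eqref{LBCF} with $u_0=0$ has a strong solution on some interval $(0,T')$ with $T'>t_0$. Its velocity is $C^\infty$ on $\Om\times[0,t_0]$. For all $\delta\in(0,T'-t_0)$, $q>2$ and $s\in(0,1)$,
\begin{align*}
u'&\notin L^\infty(t_0,t_0+\delta;X)&&\text{for }X=L^q(\Omega),\ H^s(\Omega),\\
p&\notin L^\infty(t_0,t_0+\delta;X)&&\text{for }X=W^{1,q}(\Omega),\ H^{1+s}(\Omega),\ C^s(\Om).
\end{align*}
This holds for every pressure associated with $u$.
\end{enumerate}
\end{Thm}

The data in (ii) satisfy all hypotheses of \cite[Theorem 4.2]{K13}, including the absence of an initial leak.

Part (i) follows from Lemma \ref{H2} and Proposition \ref{stat}(i), since $u'(t)\in H^1\subset L^6$ for a.e.\ $t$. We now prove (ii).

\subsection{A leak set of small capacity}
Fix two patches $\Sigma_\pm\subset\Gamma_1$ with disjoint closures. Each is the image of $(-1,1)^{d-1}$ under a chart defined on a larger cube. Near them we use coordinates $(x_1,x'',y)$, where $x''$ is absent if $d=2$. Put $\Sigma=\Sigma_+\cup\Sigma_-$.

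\begin{Lem}\label{cap}
For every $\epsilon>0$ there are an open dense set $O\subset\Sigma$ and a function $\eta\in H^1(\Omega)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $0\le\eta\le1$, $\eta=1$ on $O$, and $\|\eta\|_{H^1}\le\epsilon$.
\item Let $\psi$ belong to $W^{1,q}(\Omega)$, $H^{1+s}(\Omega)$ or $C^s(\Om)$ for some $q>2$ or $s>0$. If its trace vanishes a.e.\ on $O$, then it vanishes a.e.\ on $\Sigma$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $(a_k)$ be dense in $(-1,1)$. Points of the plane have zero $H^1$-capacity. So for any $\epsilon'>0$ there are smooth functions $\eta_k(x_1,y)\in[0,1]$, supported close to $(a_k,0)$ and equal to $1$ near that point, with $\|\eta_k\|_{H^1(\mathbb R^2)}\le2^{-k}\epsilon'$.

Let $O_1\subset(-1,1)$ be a union of open intervals about the points $a_k$ on which $\eta_k(\cdot,0)=1$. In both charts put $O=O_1\times(-1,1)^{d-2}$. Let $\eta$ be $\min(1,\sum_k\eta_k)$, multiplied by a fixed cut-off in $x''$ which equals $1$ on $[-1,1]^{d-2}$. For small $\epsilon'$ we obtain (a).

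For (b), let $\zeta\in C_c^\infty((-1,1)^{d-2})$. The function $\int\psi\zeta\,dx''$ (or $\psi$ itself, if $d=2$) has the same regularity as $\psi$ in the two variables $(x_1,y)$. It is therefore continuous up to $y=0$. It vanishes on $O_1\times\{0\}$, and hence on $(-1,1)\times\{0\}$. Since $\zeta$ is arbitrary, (b) follows.
\end{proof}

\subsection{Proof of the main theorem}
Call a solenoidal field \emph{admissible} if it vanishes on $\Gamma_0$ and has zero tangential part on $\Gamma_1$. Solving a Stokes problem shows that every smooth function of mean zero on $\Gamma_1$ is the normal trace of a smooth admissible field.

Put $m=2\chi Hn$, a smooth field on $\Om$. By \eqref{div}, an admissible field $v\in H^2$ satisfies $\sigma_n(v,p)=-(p+m\cdot v)$ on $\Gamma_1$. In terms of $\varpi=p+m\cdot u$, the problem therefore reads
\begin{equation}\label{mod}
u'+\nabla\varpi=f+\mathcal N(u)\quad\text{in }\Omega,\qquad\varpi\in g\sgn u_n\quad\text{on }\Gamma_1,
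\end{equation}
where $u$ is admissible and $\mathcal N(u)=\Delta u-(u\cdot\nabla)u+\nabla(m\cdot u)$.

\begin{proof}[Proof of Theorem \ref{leak}(ii)]
\emph{Step 1: the data.}
Choose $\varpi_0\in C^\infty(\Om)$ with $|\varpi_0|\le g$ on $\Gamma_1$ and $\varpi_0=\pm g$ on $\Sigma_\pm$. Choose a smooth admissible field $V$ with $V_n\not\equiv0$, $\pm V_n\ge0$ on $\Sigma_\pm$, and $V_n=0$ outside $\Sigma$. Then
\[
(V,\nabla\varpi_0)=\int_{\Gamma_1}g|V_n|\,ds>0.
\]
So there is $\beta\in(0,1)$ with $\|V-\beta\nabla\varpi_0\|_2<\|V\|_2$.

Take $O$ and $\eta$ from Lemma \ref{cap}, and put $\varphi=\varpi_0-\beta(1-\eta)\varpi_0$. If $\epsilon$ is small enough, then
\begin{equation}\label{gap}
a:=\|V+\nabla(\varphi-\varpi_0)\|_2<\|V\|_2.
\end{equation}
Moreover, $|\varphi|\le g$ on $\Gamma_1$ and $\varphi=\varpi_0$ on $O$.

Every open set is the positivity set of a smooth nonnegative function. After scaling two such functions to get mean zero, we find a smooth admissible field $U$ with
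\[
\pm U_n>0\ \text{ on }O\cap\Sigma_\pm,\qquad U_n=0\ \text{ outside }O.
\]
Both $\varpi_0$ and $\varphi$ belong to $g\sgn U_n$ on $\Gamma_1$.

Let $\zeta(t)\ge0$ be smooth, with $\zeta=0$ near $0$ and $\zeta=1$ near $t_0$. On $\Om\times[0,T]$ define
\[
\tilde u=\zeta(t)\big(U+(t_0-t)V\big),\qquad f=\tilde u'+\nabla\varpi_0-\mathcal N(\tilde u).
\]
Then $f$ is smooth and
\begin{equation}\label{ft0}
f(t_0)+\mathcal N(U)=-V+\nabla\varpi_0.
\end{equation}

For $t\le t_0$ we have $\pm\tilde u_n\ge0$ on $\Sigma_\pm$ and $\tilde u_n=0$ elsewhere. So $(\tilde u,\varpi_0)$ solves \eqref{mod} on $[0,t_0]$. In particular, (A2) holds for $u_0=0$, and also for the state $U$ at time $t_0$. By \cite{K26}, as recalled in Section 2, the solution extends as a strong solution $u$ to some $T'>t_0$.

\emph{Step 2: an upper bound for the acceleration at $t_0$.}
For $t>t_0$ put $v=u-U$. By \eqref{mod} and \eqref{ft0},
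\[
v'+\nabla(\varpi-\varphi)=\mathcal N(u)-\mathcal N(U)+f(t)-f(t_0)-V-\nabla(\varphi-\varpi_0).
\]
We multiply by $v$. By monotonicity,
\[
(\nabla(\varpi-\varphi),v)=\int_{\Gamma_1}(\varpi-\varphi)(u_n-U_n)\,ds\ge0.
\]
Since $\sigma_n(v,-m\cdot v)=0$ on $\Gamma_1$, Green's formula and Korn's inequality give
\[
(\Delta v+\nabla(m\cdot v),v)=-\tfrac12\|\nabla v+\nabla v^T\|_2^2\le-c\|v\|_{H^1}^2.
\]
The convective terms contribute at most $C\|v\|_{H^1}\|v\|_2$, because $u$ and $\nabla U$ are bounded. Hence
\[
\frac12\frac d{dt}\|v\|_2^2\le C\|v\|_2^2+\big(a+C(t-t_0)\big)\|v\|_2.
\]
As $v(t_0)=0$, Gronwall's inequality yields
\begin{equation}\label{upper}
\limsup_{h\downarrow0}\,h^{-1}\|v(t_0+h)\|_2\le a.
\end{equation}

\emph{Step 3: any further regularity contradicts this bound.}
Let $v_h$ and $\varpi_h$ be the mean values of $u'$ and $\varpi$ over $(t_0,t_0+h)$. Note that $v_h=h^{-1}v(t_0+h)$. By Lemma \ref{H2}, along a sequence $h\downarrow0$ we have $v_h\rightharpoonup v_*$ in $L^2$ and $\varpi_h\rightharpoonup\varpi_*$ in $H^1$.

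As $t\to t_0$, we have $u(t)\to U$ uniformly and weakly in $H^2$. Thus $\mathcal N(u(t))\rightharpoonup\mathcal N(U)$ in $L^2$. Averaging \eqref{mod} and using \eqref{ft0}, we obtain
\begin{equation}\label{limit}
v_*=-V+\nabla\psi,\qquad\psi=\varpi_0-\varpi_*.
\end{equation}
On each compact subset of $O$, the function $u_n(t)$ has the same strict sign as $U_n$ for $t$ near $t_0$. There $\varpi(t)=\varpi_0$. Therefore $\psi=0$ a.e.\ on $O$.

Suppose that one of the bounds excluded in the theorem holds. We may assume $q\le6$ and $s\le\frac12$. Then $m\cdot u$ is bounded in $W^{1,q}$, $H^{1+s}$ and $C^s$.
\begin{itemize}
\item A bound for $u'$ passes to $v_*$, so \eqref{limit} gives $\psi\in W^{1,q}$ or $\psi\in H^{1+s}$.
\item A bound for $p$ passes to $\varpi_*$, and hence to $\psi$.
\end{itemize}
In each case Lemma \ref{cap}(b) shows that $\psi=0$ a.e.\ on $\Sigma$. Consequently $(V,\nabla\psi)=\int_\Sigma V_n\psi\,ds=0$, and
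\[
\|v_*\|_2^2=\|V\|_2^2+\|\nabla\psi\|_2^2\ge\|V\|_2^2.
\]
On the other hand, \eqref{upper} and \eqref{gap} give $\|v_*\|_2\le a<\|V\|_2$. This contradiction proves the theorem.
\end{proof}

\section{Concluding Remarks}
The difference between the two problems comes from the pressure. Under SBCF the friction law does not involve $p$, and the operator $\U$ removes $p$ from the equation. Under LBCF the law prescribes $p$ on the set where fluid leaks, however small the leak may be. That set can be very irregular even when the velocity is smooth.

Theorems \ref{slip} and \ref{leak} give the optimal uniform H\"older class for SBCF in 2D, and the optimal uniform Lebesgue and Sobolev exponents of $u'$ and $\nabla p$ for LBCF in both dimensions. The following points are not settled here.

For SBCF in 3D we have not proved $C^{1,1/2}$ regularity. Theorem \ref{slip}(i) reduces it to a stationary estimate, namely the analogue of Proposition \ref{stat}(i) for forces in $L^q$ with $q>6$. This is exactly the range in which $W^{2,q}$ embeds into $C^{1,\gamma}$ for some $\gamma>1/2$. Our proof of that proposition uses complex analysis and does not extend to 3D.

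We do not know whether Theorem \ref{slip}(i) holds for all finite $q$ in 3D, or for $q=\infty$ in 2D. Theorem \ref{leak}(ii) does not exclude better spatial regularity of the velocity alone. Finally, our results concern the regularity of strong solutions and do not lengthen their known time of existence.

\end{document}
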